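\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{rmk}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Exponentially large entanglement for spin chains with exponentially decaying correlations}
\vskip15pt
\textbf{Abstract}
\end{center}

We construct pure states on a ring of qubits whose entanglement entropy is exponential in their correlation length. This shows that the area law of Brand\~ao and Horodecki is optimal, up to a logarithm in the exponent, under the hypothesis used in its proof, where one of the two regions is connected. When decay is required for all pairs of regions, the same states give stretched exponential lower bounds, which rule out a polynomial area law. Applications concern matrix product approximations, circuit depth and gapped Hamiltonians.

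\section{Introduction}

Let $\psi$ be a pure state of finitely many qubits placed on a ring. For a set $X$ of qubits, denote by $\rho_X$ the reduced state, by $S(X)=-\tr\rho_X\log_2\rho_X$ the entanglement entropy, and by $S_2(X)=-\log_2\tr\rho_X^2\le S(X)$ the R\'enyi entropy. The dependence between two disjoint sets is measured by
\[
\Cor(X:Y)=\sup\big|\langle MM'\rangle_\psi-\langle M\rangle_\psi\langle M'\rangle_\psi\big|,
\]
where $M$ and $M'$ are operators of norm at most one, supported on $X$ and on $Y$. This coefficient is at most $1$, and it is the quantum counterpart of the strong mixing coefficient. We ask how large the entropy of an arc can be when it decays exponentially.

\begin{defn}
The state has \emph{$(\xi,\ell_0)$-decay} if
\begin{equation}\label{decay}
\Cor(X:Y)\le 2^{-\dist(X,Y)/\xi}\quad\text{whenever }\dist(X,Y)\ge\ell_0 .
\end{equation}
It has \emph{$(\xi,\ell_0)$-decay for arcs} if (\ref{decay}) holds when $X$ is an arc and $Y$ is arbitrary. In particular $Y$ may surround $X$ on both sides.
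\end{defn}

Brand\~ao and Horodecki (2015) proved that $(\xi,\ell_0)$-decay implies an area law: on a sufficiently long ring, every arc $X$ satisfies
\begin{equation}\label{BH}
S(X)\le C\ell_0\exp(C\xi\log\xi).
\end{equation}
Assuming (\ref{decay}) at all distances, Cho (2018) obtained a bound of order $2^{C\xi}\log\xi$, with much smaller constants. Both proofs use only the decay for arcs. For the ground state of a gapped local Hamiltonian far more is true, since by Arad et al.\ (2013) the entropy is at most linear in the inverse gap. This raises the question whether the exponential in (\ref{BH}) is an artefact of the proofs.

The quantum expander states of Hastings (2007) show that the factor $\ell_0$ in (\ref{BH}) is needed, as Brand\~ao and Horodecki observed. The question for $\xi$ was studied by Hastings (2016). He built a random MERA state with the entropy profile that an extremal example should have. He conjectured, with numerical support, that its correlations decay exponentially, so that (\ref{BH}) would be tight. To our knowledge this decay has not been proved, and no example was known whose entropy grows faster than polynomially in $\xi$ and $\ell_0$.

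We shall prove that, for all large $\xi$ and all $\ell_0\ge\xi^3$, some state has $(\xi,\ell_0)$-decay for arcs and an arc with
\begin{equation}\label{low}
S(X)\ge\ell_0\,2^{c\xi}.
\end{equation}
The same states satisfy (\ref{decay}) for all pairs of regions, with a polynomially larger correlation length.

Our scheme loosely resembles the Cantor-type construction of Merlev\`ede, Peligrad and Rio (2011). They decouple a weakly dependent sequence one dyadic generation at a time. Each generation has its own gaps, so thin that all generations together use only a fraction of the sites. We use a similar budget to build a state. A share $1/K$ of every site is reserved for each of $K$ dyadic generations, and it decouples the blocks of that generation. The correlation length is then of order $K$, while entanglement accumulates up to the length $2^K$. The resulting entropy profile is the one proposed by Hastings. Our tensor network is different from his: it is designed so that its minimal cuts run along wires that end in the gap between the two regions. We also use perfect tensors (Pastawski et al.\ (2015)), unitarity in two directions (Bertini et al.\ (2019)) and the domain wall expansion of random tensor networks (Hayden et al.\ (2016)).

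\section{Main results}

The letters $c,C,C_0,C_1,C_2$ denote positive absolute constants, and $c,C$ may change from line to line.

\begin{thm}\label{main}
For all integers $K\ge1$ and $\kappa\ge K^2$, there is a pure state on a ring of at most $\kappa2^{CK}$ qubits such that:
\begin{enumerate}
\item[(i)] it has $(CK,\,CK\kappa)$-decay for arcs;
\item[(ii)] it has $(CK^2,\,CK^2\kappa)$-decay;
\item[(iii)] some arc $X$ satisfies $S_2(X)\ge\kappa2^K$.
\end{enumerate}
\end{thm}

In terms of the parameters of Definition 1, this reads as follows.

\begin{cor}\label{cor}
Let $\xi\ge C$.
\begin{enumerate}
\item[(a)] For any $\ell_0\ge\xi^3$, some state with $(\xi,\ell_0)$-decay for arcs has an arc of entropy at least $\ell_02^{c\xi}$.
\item[(b)] For any $\ell_0\ge\xi^2$, some state with $(\xi,\ell_0)$-decay has an arc of entropy at least $\ell_02^{c\sqrt\xi}$.
\item[(c)] Some state satisfies $\Cor(X:Y)\le2\cdot2^{-\dist(X,Y)/\xi}$ for all disjoint $X,Y$ and has an arc of entropy at least $2^{c\xi^{1/4}}$.
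\end{enumerate}
\end{cor}

\begin{rmk}
Part (a) matches (\ref{BH}) in both parameters, except for the factor $\log\xi$ in the exponent. Parts (b) and (c) exclude any polynomial or quasi-polynomial area law under the strongest forms of the hypothesis.
\end{rmk}

\begin{rmk}
We do not know whether the powers $1/2$ and $1/4$ in (b) and (c) can be raised to $1$. Part (c) is the formulation with a single length parameter in which Hastings asked his question. Our proof says nothing about his particular MERA state.
\end{rmk}

\subsection{Applications}

Here $\psi$ is the state of Theorem \ref{main} with $\kappa=K^2$. All the lengths in (i) and (ii) are then polynomial in $K$.

\subsubsection{Matrix product states and circuits}

If a unit vector $\phi$ has Schmidt rank $\chi$ across the arc $X$ of (iii), then $|\langle\phi,\psi\rangle|^2\le(\chi\,\tr\rho_X^2)^{1/2}$. Hence $|\langle\phi,\psi\rangle|^2\ge1/2$ forces $\log_2\chi\ge2^K-2$. A matrix product state of bond dimension $d$ on the ring has $\chi\le d^2$. A circuit of $h$ layers of nearest-neighbour gates, applied to a product state, has $\chi\le16^h$. So approximating $\psi$ requires a bond dimension doubly exponential in $K$, and a depth exponential in $K$.

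\subsubsection{Gapped Hamiltonians}

Arad et al.\ (2013) proved the following. If a nearest-neighbour Hamiltonian on a line, with bounded terms and bounded local dimension, has a unique ground state and gap $\varepsilon$, then the entropy across each cut is $O(1/\varepsilon)$. Fold the ring about the midpoint of $X$. It follows that such a Hamiltonian on the ring, with unique ground state $\psi$, has gap $O(2^{-K})$. Thus their polynomial bound cannot be recovered from exponential clustering alone.

\section{Proofs}

\subsection{Construction of the state}

Let $N=256!\,2^{K+3}$. The \emph{sites} are the $N$ unit intervals of the circle $\mathbb T=\mathbb R/N\mathbb Z$. We draw a system of curves, called \emph{wires}, on the half-cylinder $\mathbb T\times[0,\infty)$, which we close into a disc by a point at infinity.

\smallskip
\textit{Step 1. The blocks.} Let $0\le k<K$, $128\le m<256$ and $0\le i\le3$, and put $L=8m2^k$. The \emph{band} $(k,m,i)$ is the partition of $\mathbb T$ into arcs of length $2L$ centred at the points of $iL/2+2L\mathbb Z$. These arcs are its \emph{blocks}, and $k$ is its \emph{generation}. There are $G=512K$ bands. We number them $g=1,\dots,G$ so that their half-lengths $L_g$ are nondecreasing. Band $g$ is drawn between the heights $g$ and $g+1$.

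\smallskip
\textit{Step 2. The wires.} From each site, $2G+1$ wires rise vertically at distinct abscissas. Two of them belong to each band. The remaining one, the \emph{top wire}, stops at height $G+2$.

Let $\Gamma$ be a block of band $g$, and let $L=L_g$. The $4L$ wires of this band that start in $\Gamma$ rise to the band and turn horizontally towards the centre of $\Gamma$. Those nearer to the centre turn lower, so that they do not meet. Above the centre they cross $5L/8$ thin nested closed wires, the \emph{loops} of $\Gamma$, which meet no other wire.

The interior of the innermost loop is the \emph{core}, which we picture as a round disc. On each side it is entered, from bottom to top, by wires $s_1,c_1,\dots,s_L,c_L$. Here $s_j$ and $c_j$ come from the $j$th site counted from the centre of $\Gamma$.
\begin{itemize}
\item The two wires $c_j$ are joined by a horizontal segment and form the $j$th \emph{chord}. It passes below the centre of the disc if $j\le L/2$, and above it otherwise.
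\item Each $s_j$, called a \emph{spoke}, continues along a radius. It stops on a small concentric disc that meets no chord, the \emph{hub} of $\Gamma$.
\end{itemize}
We add one more block, $\Gamma=\infty$. Its spokes are the top wires, and its hub is the region above height $G+2$.

This defines a planar graph. Its vertices are the crossings and the inner ends of the spokes. Its edges are the pieces of wire between them. The edges that end on $\mathbb T$ are the \emph{outputs}. The edge set $E$ satisfies $|E|\le2^{CK}$.

\smallskip
\textit{Step 3. The tensors.} Let $q$ be a prime in $[2^{C_0\kappa},2^{C_0\kappa+1}]$, where $C_0$ is taken sufficiently large after all the constants below. Each half-edge carries $\mathbb C^q$. At the end of each spoke we put the vector $|0\rangle$, and at each crossing the unit vector
\[
T=q^{-1}\sum_{i,j\in\mathbb Z_q}|i,\,j,\,i+j,\,i-j\rangle .
\]
On each inner edge $e$ we apply the linear form $\sqrt q\sum_{i,j}(U_e)_{ij}\langle i,j|$, where the $U_e$ are independent Haar unitaries. The result is a vector $\psi_0$ on the outputs. For $k\le K$, let $\psi_k$ be defined in the same way after erasing the bands of generations less than $k$. Note that $\psi_K$ is a product vector.

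Any two coordinates of $T$ determine the other two. Hence $qT$ is a unitary from any two of its legs to the other two. Moreover $T$ is a stabilizer state: $q^4|T\rangle\langle T|$ is the sum of a group of $q^4$ tensor products of Weyl operators. Only the identity is supported within two legs, and exactly $q^2$ elements are supported within three given legs. Similarly $q|0\rangle\langle0|$ is a sum of $q$ Weyl operators. With $y=q^2-1$, we obtain for both kinds of vertices:
\begin{equation}\label{stab}
\begin{array}{c}\text{a vertex of degree $d$ has at most $y^{\,j-d/2}$ stabilizers}\\ \text{with a given support of size $j\ge1$.}\end{array}
\end{equation}

We write $\tau$ for the normalized trace and $\|O\|_2^2=\tau(O^*O)$. A \emph{piece} is a part of the network obtained by cutting some edges. If a cut edge is an output, the part that contains no vertex is represented by a maximally entangled pair. Let $\chi$ be the vector of a piece, $\Lambda$ a set of its free legs, and $M$ an operator on its other free legs. We set
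\[
[M]_\Lambda=q^{|\Lambda|}\,\tr_{\Lambda^c}\big(M|\chi\rangle\langle\chi|\big).
\]
With this normalization, gluing two pieces along $\Lambda$ is the pairing $(O,O')\mapsto\tau(O\,UO'^{\,T}U^*)$, where $U$ is the product of the edge unitaries. Tracing out a leg amounts to pairing it with $I$. Also, $[M]_\Lambda$ is the transpose of $F^*MF$ for a linear map $F$ that does not depend on $M$. H\"older's inequality therefore gives
\begin{equation}\label{holder}
\|[M]_\Lambda\|_2\le\|M\|\;\|[I]_\Lambda\|_2 .
\end{equation}

\begin{lma}\label{erase}
If $\psi_0\neq0$, then $\psi_0$ is proportional to $\mathcal V\psi_k$ for an isometry $\mathcal V$ with the following property. If $M$ and $M'$ are supported on sets of sites at distance at least $2^{k+24}$, then $\mathcal V^*MM'\mathcal V=(\mathcal V^*M\mathcal V)(\mathcal V^*M'\mathcal V)$. The two factors are supported within distance $2^{k+21}$ of the original sets.
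\end{lma}

\noindent\textbf{Proof of Lemma \ref{erase}.} Consider the part of the network in band $g$ above one block. The loops and the core produce a fixed vector on the $4L_g$ wires that leave them. Orient these wires away from the core, and orient the vertical wires downwards. The other crossings are then unitary gates that can be applied one after another. So this part is a multiple of an isometry from the wires entering above to the wires leaving below.

Thus each band is a tensor product of isometries over its blocks, and it enlarges supports by at most $2L_g$. The sum of $2L_g$ over the erased bands is at most $2^{k+21}$. $\diamond$

\subsection{Some auxiliary results}

In this section we fix $k<K$ and work in the network of $\psi_k$. Sums over $g$ run over the remaining bands, and $L_-$ and $L_+$ are their smallest and largest half-lengths. A \emph{cell} is an open arc between two consecutive multiples of $2^{k+2}$. A \emph{point} is an integer that lies in a cell. No cell contains a multiple of any $L_g/2$.

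Let $\beta_g(x)$ be the distance from $x$ to the nearest centre of band $g$, and set
\[
\varphi_g(x)=2(L_g-\beta_g(x)),\qquad t_g(x)=\tfrac58L_g+|\beta_g(x)-\tfrac12L_g| .
\]
Both functions are affine on cells. The \emph{length} $|\gamma|$ of a curve is its number of crossings with wires.

The \emph{half-arch} from $x\in\Gamma$ to the hub of $\Gamma$ is the following curve. It rises vertically from $x$, runs horizontally to the core between two consecutive wires of $\Gamma$, and ends along a radius. For $\Gamma=\infty$ it is simply vertical.

Let $a,b$ be two points at distance $R$. A block is \emph{admissible} if it is $\infty$, or if $a$ and $b$ lie in its two different halves. The two half-arches then form an \emph{arch}. For a block $\Gamma$ of band $g$, the length of this arch is
\[
D_\Gamma=\sum_{g'<g}\big(\varphi_{g'}(a)+\varphi_{g'}(b)\big)+t_g(a)+t_g(b)+\big(2(G-g)+1\big)R .
\]
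The first sum counts the horizontal wires of the lower bands. The terms $t_g$ count the loops and chords of $\Gamma$. The last term counts the vertical wires that go higher. Similarly $D_\infty=\sum_g(\varphi_g(a)+\varphi_g(b))$. Let $D(a,b)$ be the minimum of $D_\Gamma$ over the admissible blocks.

\begin{prop}\label{geom}
Assume $R\ge L_-$. Every curve from $a$ to $b$ has length at least $D=D(a,b)$, and the inequality is strict if the curve meets no hub. Furthermore, for $z\ge2^{C_1K^2}$,
\begin{equation}\label{Z}
\sum_\gamma z^{-|\gamma|}\le2^{C_1K^2}z^{-D},
\end{equation}
where the sum is over the self-avoiding paths from $a$ to $b$ in the dual graph.
\end{prop}

\noindent\textbf{Proof of Proposition \ref{geom}.} Put $\mu_g=\min(\varphi_g(a)+\varphi_g(b),\,2R)$ and $B=R+\sum_g\mu_g$.

\smallskip
\textit{Step 1. We have $D\le B-R/8$.} The function $\varphi_g$ is $2$-Lipschitz and satisfies $\varphi_g(x)+\varphi_g(x+L_g)=2L_g$. Hence
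\[
|\varphi_g(a)+\varphi_g(b)-2L_g|\le2|R-L_g| .
\]
So $\mu_g=2R$ when $L_g\ge R$. When $L_g\le R$, we have $\mu_g=\varphi_g(a)+\varphi_g(b)\ge2R-4(R-L_g)$.

If $R\ge L_+$, this gives $D_\infty=B-R$. Otherwise let $L$ be the largest half-length not exceeding $R$, so that $R-L\le L/128$. One of the four bands of half-length $L$ has a centre within $L/4$ of the midpoint of $[a,b]$. The corresponding block $\Gamma$ is admissible, and $t_g(a)+t_g(b)\le7L/4$. Only this band and at most three following ones contribute differently to $D_\Gamma$ and to $B$. Therefore
\[
D_\Gamma-B\le\tfrac74L-2L+2(R-L)+12(R-L)\le-R/8 .
\]

\textit{Step 2. Lower bounds for a curve.} Let $\gamma$ be a curve from $a$ to $b$ that crosses each wire $\omega$ exactly $\nu_\omega$ times. Put $p_\omega=4/5$ for loops and $p_\omega=1$ for the other wires. Let $n_g$ be the sum of $p_\omega\min(\nu_\omega,4)$ over the wires of band $g$. Write $L=L_g$, and call $\Gamma\times[0,g+1]$ the \emph{box} of a block $\Gamma$ of this band. Crossing all the loops of $\Gamma$ twice contributes $L$ to $n_g$.

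Suppose that $\gamma$ leaves the box containing $a$. Before leaving, it crosses the $L-\beta_g(a)$ chords that enclose $a$. It also crosses as many distinct spokes, unless it meets the hub, in which case it crosses all the loops twice. The same holds for $\gamma$ run backwards from $b$. Thus
\begin{equation}\label{over}
n_g\ge\varphi_g(a)+\varphi_g(b)\quad\text{if $\gamma$ leaves the box containing $a$.}
\end{equation}

Suppose next that $\gamma$ stays in that box and avoids the hub. It then crosses at least $\min(R,2L-R)$ distinct spokes. It crosses as many halves of chords, unless it enters the core, in which case the loops contribute $L$. So $n_g\ge2\min(R,2L-R)\ge\mu_g$.

Finally, suppose that $\gamma$ stays in the box and meets the hub, and that $a,b$ are in the same half of the block. The loops and the $R$ chords separating $a$ from $b$ then give $n_g\ge L+R\ge2R$.

Consequently, $n_g<\mu_g$ is possible only if $\gamma$ stays in the box of an admissible block $\Gamma$ of band $g$ and meets its hub. In that case:
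\begin{itemize}
\item (\ref{over}) applies to every lower band;
\item $\gamma$ crosses all the higher vertical wires that start between $a$ and $b$;
\item $\gamma$ crosses each loop of $\Gamma$ twice, and it crosses the chords that separate $a$ or $b$ from the hub.
\end{itemize}
Let $p'_\omega=0$ for the spokes of $\Gamma$, $p'_\omega=1$ for its loops, and $p'_\omega=p_\omega$ otherwise. We have shown that
\begin{equation}\label{weighted}
\sum_\omega p'_\omega\min(\nu_\omega,4)\ge D_\Gamma .
\end{equation}
If $\gamma$ meets the hub of $\infty$, then (\ref{over}) gives (\ref{weighted}) with $\Gamma=\infty$. In all the other cases, $n_g\ge\mu_g$ for every $g$, and $\gamma$ crosses at least $R$ top wires. Then $|\gamma|\ge B>D$. This proves the first assertion.

\smallskip
\textit{Step 3. Counting.} It suffices to show that at most $2^{CK^2(\Delta+1)}$ self-avoiding dual paths have length $D+\Delta$. If $\Delta\ge R/100$, then $D+\Delta\le CG\Delta$, because $B\le(2G+1)R$. The trivial bound $|E|^{D+\Delta}$ is then enough.

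Let $\Delta<R/100$, and represent the path by a curve that visits each hub at most once. By Steps 1 and 2, (\ref{weighted}) holds for some admissible $\Gamma$ whose hub is met by $\gamma$. We fix $\Gamma$, for which there are at most $G+1$ choices. Since $|\gamma|\le D_\Gamma+\Delta$, we get the following three facts:
\begin{enumerate}
\item[(A)] $\gamma$ crosses spokes of $\Gamma$ at most $\Delta$ times;
\item[(B)] $\gamma$ crosses loops of the other blocks at most $5\Delta$ times;
\item[(C)] $\gamma$ crosses any set of $n$ wires at most $4n+\Delta$ times.
\end{enumerate}

If $\Gamma$ is a block of band $g$, then $D_\Gamma<B$ implies $t_g(a)+t_g(b)<\varphi_g(a)+\varphi_g(b)$. This gives $\beta_g(a)+3\beta_g(b)<11L_g/4$, and the same inequality with $a$ and $b$ exchanged. So $a$ and $b$ are at distance more than $L_g/12>\Delta$ from the ends of $\Gamma$. By (A), the part of $\gamma$ outside the hub therefore stays in the narrow sectors between consecutive spokes of $\Gamma$ that start within distance $\Delta+1$ of $a$ or $b$. The same holds when $\Gamma=\infty$.

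Now mark the following edges.
\begin{itemize}
\item All the edges on spokes of $\Gamma$, and the edges on its chords outside the core.
\item For each crossing of a vertical wire with a horizontal wire not belonging to $\Gamma$, the vertical edge just below it.
\item For every other block: all the edges on its loops, all the edges in its core, and all the edges on one spoke $s_1$. If $\Gamma\ne\infty$, also the last edge of each top wire.
\end{itemize}
Every vertex is joined to $\mathbb T$ by marked edges. The symmetric difference of two dual paths from $a$ to $b$ is the edge boundary of a set of vertices. If this boundary contains no marked edge, the set is empty. Hence $\gamma$ is determined by the marked edges that it crosses.

It remains to count these edges. Those on spokes of $\Gamma$ and on loops are controlled by (A) and (B). If $\gamma$ enters the core of another block, of half-length $L'$, then it crosses the loops of that block at least $L'$ times. That block has $3L'$ spokes and chords. By (B), the cores entered by $\gamma$ thus contain at most $15\Delta$ such wires in all.

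Any other marked edge in the above sectors lies on one of two kinds of wires. The first kind starts within distance $\Delta+2$ of $a$ or $b$. The second kind is the marked spoke of a higher block centred above $\Gamma$, and there are at most $2G$ of those. By (C), $\gamma$ crosses at most $CG(\Delta+1)$ marked edges. As $|E|\le2^{CK}$, the required bound follows. $\diamond$

\bigskip
We now turn the geometric estimate into bounds on pieces. Consider $m$ edge-disjoint arches whose $2m$ feet are at mutual distances at least $L_-$. We call this family \emph{minimal} if its total length is the minimum of $\sum D(a,b)$ over all pairings of the feet. Set $z=y^{1/4}$.

\begin{prop}\label{moment}
Let $H=2^{C_2K^2}$. With probability at least $3/4$, the following holds for all $k<K$.
\begin{enumerate}
\item[(a)] The squared norm of every piece lies in $[1/2,3/2]$.
\item[(b)] Let $\Lambda$ be the set of edges crossed by a minimal family of $m$ arches. Every piece that has exactly one free leg on each edge of $\Lambda$ satisfies $\|[I]_\Lambda\|_2\le H^m$.
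\item[(c)] The reduced state of $\psi_0/\|\psi_0\|$ on the arc $X=[1,1+L_+]$ satisfies $\tr\rho_X^2\le H^2z^{-2L_+}$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof of Proposition \ref{moment}.} Expand the projector at each vertex as a sum of stabilizers. An inner edge whose two halves carry Weyl operators $P$ and $P'$ contributes the factor $\tau(P\,U_eP'^{\,T}U_e^*)$. This factor is $1$ if both operators are the identity, and $0$ if exactly one is. By Schur orthogonality, the remaining factors are centred, mutually orthogonal, and of variance $1/y$. A traced leg must carry the identity.

Let $V$ be a set of vertices that contains at most one end of each edge of $\Lambda$. Denote by $\partial V$ the set of edges, outputs included, with exactly one end in $V$. Let $\Theta_V$ be the sum of the terms in which exactly the vertices of $V$ carry a nontrivial stabilizer, and the edges of $\partial V\setminus\Lambda$ carry the identity. This is an operator on $\Lambda$ that depends on $V$ and $\Lambda$, but not on the piece. For any piece as in (b), $[I]_\Lambda$ is the sum of the $\Theta_V$ over the subsets $V$ of that piece. Hence, simultaneously for all such pieces,
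\[
\|[I]_\Lambda\|_2\le W(\Lambda):=\sum_V\|\Theta_V\|_2 .
\]
In the same way, the squared norm of any piece differs from $1$ by at most $W(\emptyset)-1$.

Distinct choices of stabilizers give orthogonal terms. Group them according to the set of edges that carry a nontrivial operator. This set is contained in the union of $\Lambda\cap\partial V$ and of the edges inside $V$. If it is the whole union, then by (\ref{stab}) the group contributes at most $y^{|\Lambda\cap\partial V|-|\partial V|/2}$ to $\mathbb E\|\Theta_V\|_2^2$. Each omitted edge lowers this bound by a factor $y$. Since $(1+1/y)^{|E|}\le2$ and $2|\Lambda\cap\partial V|-|\partial V|=|\Lambda|-|\partial V\triangle\Lambda|$, we obtain
\begin{equation}\label{theta}
\mathbb E\|\Theta_V\|_2\le\sqrt2\;z^{|\Lambda|-|\partial V\triangle\Lambda|}.
\end{equation}

The map $V\mapsto\partial V$ is injective. Taking $\Lambda=\emptyset$ gives
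\[
\mathbb E\,W(\emptyset)-1\le\sqrt2\big((1+1/z)^{|E|}-1\big)\le C|E|/z .
\]
So, for large $C_0$, (a) fails with probability at most $1/16$.

Now let $\Lambda$ be a union of $m$ edge-disjoint dual paths, with $2m$ endpoints at mutual distances at least $L_-$. In the dual graph, $\partial V\triangle\Lambda$ has odd degree exactly at these endpoints. It is therefore the disjoint union of $m$ self-avoiding paths that pair them and of some further edges. The sum over the further edges is at most $(1+1/z)^{|E|}\le2$, and there are at most $N^m$ pairings. By (\ref{theta}) and (\ref{Z}),
\begin{equation}\label{EW}
\mathbb E\,W(\Lambda)\le3\big(N2^{C_1K^2}\big)^m\,z^{|\Lambda|-\min\sum D(a,b)},
\end{equation}
where the minimum is over the pairings.

For a minimal family the power of $z$ equals $1$. There are at most $K(N^2(G+1))^m$ families of $m$ arches, all values of $k$ included. By Markov's inequality, if $C_2$ is large enough, (b) fails with probability at most $1/16$.

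For (c), take $k=0$ and let $\Lambda$ be the set of outputs of $X$. Here $R=L_+$. We have $D\ge L_+$, because $D_\Gamma\ge R$ for $\Gamma\neq\infty$ and $D_\infty\ge\varphi_G(a)+\varphi_G(b)=2L_+$. Moreover
\[
\tr\rho_X^2=q^{-|\Lambda|}\,\|[I]_\Lambda\|_2^2\,\|\psi_0\|^{-4},
\]
and $z^2\le q$. So (c) follows from (\ref{EW}), (a) and Markov's inequality, outside a further event of probability $1/16$. $\diamond$

\bigskip
The last ingredient is a decoupling inequality. Let $x$ and $x'$ be two points of a cell contained in a block $\Gamma$, possibly $\Gamma=\infty$. Their half-arches to the hub of $\Gamma$ bound a piece, which we call a \emph{strip}. Tracing out its outputs defines a linear map $\mathcal E$. It sends operators on the edges crossed by one half-arch to operators on the edges crossed by the other.

\begin{prop}\label{strip}
With probability at least $3/4$, the following holds for all $k<K$ and all strips. The map $\mathcal E$ is unital and preserves $\tau$, and
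\[
\|\mathcal E(O)\|_2\le q^{-|x-x'|/4}\|O\|_2\quad\text{whenever }\tau(O)=0 .
\]
\end{prop}

\noindent\textbf{Proof of Proposition \ref{strip}.} The statement is invariant under taking the adjoint of $\mathcal E$. Move the foot of the half-arch from $x$ to $x'$, past one wire at a time. The cell contains no centre of a block, so the vertices swept in one move all lie on that wire. Starting from its output, the wire crosses some of the current edges one after another.

The product of these crossings is unitary from (near end of the wire, old edges) to (far end, new edges). It is also unitary from (far end, old edges) to (near end, new edges). The near end is traced out. We ignore unitaries on single edges, which preserve all the stated properties. There are then three cases.

\smallskip
$\bullet$ The far end becomes an edge of the new half-arch. The move is $O\mapsto\mathcal U(I\otimes O)\mathcal U^*$ with $\mathcal U$ unitary.

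$\bullet$ The far end was an edge of the old half-arch. The move is a unitary conjugation followed by a normalized partial trace.

\smallskip
In these two cases the move is unital, preserves $\tau$, and does not increase $\|\cdot\|_2$.

\smallskip
$\bullet$ The wire is a spoke of $\Gamma$. It then crosses \emph{all} the current edges before it ends. The move is the unital map
\[
\Phi(O)=\langle0|\,\mathcal U(I\otimes O)\mathcal U^*|0\rangle .
\]

\smallskip
The third case occurs exactly $|x-x'|$ times. So it suffices to show that $\Phi$ maps traceless operators to traceless operators, with norm at most $q^{-1/4}$.

Number the edges in the order in which the spoke meets them. The traceless operators are the orthogonal sum of the spaces
\[
\mathcal K_{i,P}=\{I^{\otimes(i-1)}\otimes P\otimes O'\},
\]
where $P\ne I$ is a Weyl operator and $O'$ is arbitrary. The first $i-1$ crossings leave an element of $\mathcal K_{i,P}$ unchanged. The $i$th crossing sends $I\otimes P$ to $Q\otimes P'$, up to a phase, where $Q$ acts on the spoke. As $T$ has no nontrivial stabilizer supported within two legs, $Q$ and $P'$ are nontrivial Weyl operators, and $P\mapsto P'$ is injective. Hence $\Phi$ maps the spaces $\mathcal K_{i,P}$ into distinct spaces $\mathcal K_{i,P'}$.

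On $\mathcal K_{i,P}$, the map $\Phi$ acts by
\[
O'\longmapsto\sum_{u,v}(U_eQU_e^*)_{uv}\,A_uO'A_v^* .
\]
Here $e$ is the edge of the spoke just after the $i$th crossing. The operators $A_u=\langle0|\mathcal U'|u\rangle$ are built from the product $\mathcal U'$ of the later gates, and they are independent of $U_e$. Unitarity in the two directions gives $\sum_uA_uA_u^*=\sum_uA_u^*A_u=I$.

By Lemma \ref{random} of the Appendix, this map has norm at most $q^{-1/4}$ outside an event of probability $q^{-4}$. A union bound over the at most $K|E|q^2$ choices of $(k,e,P)$ ends the proof. $\diamond$

\subsection{Proof of Theorem \ref{main}}

Fix unitaries for which Propositions \ref{moment} and \ref{strip} both hold, and let $\psi=\psi_0/\|\psi_0\|$. Embed each output into $\lceil\log_2q\rceil$ qubits. A site then consists of $r=(2G+1)\lceil\log_2q\rceil$ consecutive qubits, and $cK\kappa\le r\le CK\kappa$. Since $L_+\ge2^{K+9}$ and $z^2\ge q/2$, Proposition \ref{moment}(c) gives (iii).

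Let $X$ and $Y$ be nonempty sets of sites at distance $\ell$. We shall prove that
\begin{equation}\label{goal}
\Cor(X:Y)\le\begin{cases}q^{-c\ell}&\text{if $X$ is an arc and $\ell\ge C$,}\\[2pt] q^{-c\ell/K}&\text{if $\ell\ge CK$.}\end{cases}
\end{equation}
Two sets of qubits at distance $d$ are contained in sets of sites at distance at least $d/r-1$. Also $(\log_2q)/r\ge c/K$. So (\ref{goal}) implies (i) and (ii).

\smallskip
\textit{Step 1. Choice of the gaps.} Let $k\le K$ be the largest integer with $2^{k+24}\le\ell$. By Lemma \ref{erase}, we may replace $\psi$ by $\psi_k/\|\psi_k\|$, and $X,Y$ by their $2^{k+21}$-neighbourhoods. If $k=K$ the state is a product and the correlation vanishes. So assume $k<K$. Cells then have length $s=2^{k+2}\ge c\ell$.

Consider the arcs of the complement of $X\cup Y$ that have $X$ on one side and $Y$ on the other. Choose a cell in the middle of each. We get an even number $2n$ of cells, at mutual distances at least $L_-$. If $X$ is an arc, then $n=1$.

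\smallskip
\textit{Step 2. Choice of the arches.} A \emph{scheme} is a pairing of these cells, together with an admissible block for each pair. The total length of its arches is an affine function of the positions $x=(x_1,\dots,x_{2n})$ of the feet. The coefficients of this function are integers, bounded by $2G$ in absolute value. By Lemma \ref{select}(a), one scheme is the shortest on a whole cube $\|x-x^*\|_\infty\le w$ inside the product of the cells, where $w\ge c\ell/K$.

For $n=1$ we can do better. Suppose that a block $\Gamma\ne\infty$ of band $g$ is optimal somewhere. Then $R\le2L_g$, and $D_\Gamma<B$ gives $5L_g/4<2R$. Only a bounded number of bands satisfy both conditions. Lemma \ref{select}(b) then gives $w\ge c\ell$. In both cases $w\ge1$, under the assumptions of (\ref{goal}).

The half-arches of this scheme at $x^*$ do not meet outside the hubs. Indeed, if two of them met, we could reconnect the curves at the meeting point without changing the total length. One of the new curves would join two feet without meeting a hub. By Proposition \ref{geom}, the new pairing would admit a strictly shorter scheme, a contradiction.

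Now two half-arches meet outside the hubs exactly when one of their cells lies between the other cell and the centre of the latter's block, and uses a higher band. This condition does not depend on the positions of the feet in the cells. So the regions swept by the half-arches from different cells are disjoint. In particular, no edge is crossed by half-arches from two different cells.

Inside each hub we pair the half-arches again, so that the arches do not cross. For a block $\Gamma\neq\infty$, we pair left halves with right halves in nested order. This does not change the length function. Every subfamily of the resulting arches is minimal, at each integer $x$ in the cube.

\smallskip
\textit{Step 3. Decoupling.} For the $j$th pair of cells, let $\Lambda_j$ be the set of edges crossed by the arch whose feet are moved from $x^*$ by $w$ towards $X$. Define $\Lambda'_j$ in the same way, towards $Y$. Cut the network along all these arches. It falls into a piece that contains the outputs of $X$, a piece that contains the outputs of $Y$, and $2n$ strips of width $2w$.

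Let $\mathcal E_j$ be the tensor product of the maps of the two strips between $\Lambda_j$ and $\Lambda'_j$. By Proposition \ref{strip},
\[
\mathcal E_j(O)=\tau(O)I+\delta_j(O),\qquad\|\delta_j\|_{2\to2}\le q^{-w/2}.
\]

Let $M$ and $M'$ be operators of norm at most one on $X$ and $Y$. Put $f(M,M')=\langle\psi_k,MM'\psi_k\rangle$. We expand $\bigotimes_j\mathcal E_j$ according to the set $A$ of indices at which $\delta_j$ is taken. For $j\notin A$, the legs $\Lambda_j$ and $\Lambda'_j$ are simply traced out. Write $\Lambda_A=\bigcup_{j\in A}\Lambda_j$ and $\Lambda'_A=\bigcup_{j\in A}\Lambda'_j$. By (\ref{holder}) and Proposition \ref{moment}(b), the term indexed by $A$ is at most
\[
q^{-w|A|/2}\,\|[M]_{\Lambda_A}\|_2\,\|[M']_{\Lambda'_A}\|_2\le\big(q^{-w/2}H^2\big)^{|A|}
\]
in absolute value.

The term $A=\emptyset$ is the product of the scalars $[M]_\emptyset$ and $[M']_\emptyset$. Each of them is at most $3/2$ in absolute value, by Proposition \ref{moment}(a). For $C_0$ large enough we get
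\[
\big|f(M,M')-[M]_\emptyset[M']_\emptyset\big|\le\big(1+q^{-w/2}H^2\big)^N-1\le q^{-w/4}.
\]
We apply this to the four pairs $(M,M')$, $(M,I)$, $(I,M')$ and $(I,I)$. Since $f(I,I)\ge1/2$,
\[
\frac{|f(M,M')f(I,I)-f(M,I)f(I,M')|}{f(I,I)^2}\le44\,q^{-w/4}\le q^{-w/8}.
\]
The left side is the absolute value of the covariance of $M$ and $M'$ in the normalized state. This proves (\ref{goal}), and hence the theorem. $\diamond$

\subsection{Proof of Corollary \ref{cor}}

Let $C\ge2$ be the constant of Theorem \ref{main}, and let $\xi$ be large.

For (a), take $K=\lfloor\xi/C\rfloor$ and $\kappa=\lfloor\ell_0/\xi\rfloor$. For (b), take $K=\lfloor(\xi/C)^{1/2}\rfloor$ and the same $\kappa$. In both cases $\kappa\ge K^2$, the required decay holds by (i) or (ii), and the entropy is at least $\ell_02^K/(2\xi)$.

For (c), take $K=\lfloor(\xi/C)^{1/4}\rfloor$ and $\kappa=K^2$. At distances at least $\xi$ we use (ii). At smaller distances we use $\Cor\le1$. $\diamond$

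\section{Appendix}

The first lemma is a quantum expander bound. Its proof compares a Haar unitary with a Gaussian matrix, as in Marcus and Pisier (1981). We also use Theorem 1.5 of Tropp (2012). It states that, for $d\times d$ matrices $B_j$ and independent standard normal variables $g_j$,
\begin{equation}\label{tropp}
\mathbb P\Big(\Big\|\sum_jg_jB_j\Big\|\ge t\Big)\le2d\,e^{-t^2/(2\sigma^2)},
\end{equation}
where $\sigma^2=\max\big(\|\sum_jB_jB_j^*\|,\|\sum_jB_j^*B_j\|\big)$.

\begin{lma}\label{random}
Let $q\ge C$ be prime. Let $(A_u)_{u\in\mathbb Z_q}$ be $d\times d$ matrices with $\log d\le q^{1/4}$ and $\sum_uA_uA_u^*=\sum_uA_u^*A_u=I$. Set $\mathcal L(Y)=\sum_{u,v}Y_{uv}\,A_u\otimes\bar A_v$. If $Q$ is a nontrivial Weyl operator and $U$ is a Haar unitary, then
\[
\mathbb P\big(\|\mathcal L(UQU^*)\|>q^{-1/4}\big)\le q^{-4}.
\]
\end{lma}

\noindent\textbf{Proof of Lemma \ref{random}.} Up to a phase, $Q$ is unitarily conjugate to the cyclic shift, so we may assume that it is the shift. Split $\mathbb Z_q$ into three sets of size at least $q/4$, none of which contains two neighbours. Then $Q=Q_1+Q_2+Q_3$. Each $Q_i$ is a partial isometry of rank $n\ge q/4$ whose range is orthogonal to its domain.

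Let $U'$ be an independent Haar unitary on the range of $Q_i$, extended by the identity. Since $UU'$ has the law of $U$, the matrix $UQ_iU^*$ has the law of $U(U'Q_i)U^*$. Conditionally on $U$, we must therefore bound
\[
\mathcal L'(U')=\sum_{u,v=1}^nU'_{uv}\,A'_u\otimes\bar A''_v .
\]
Here $(A'_u)$ and $(A''_v)$ are subfamilies of a unitary rotation of $(A_u)$. For each of them, both sums of squares are at most $I$.

Let $\Xi$ be an $n\times n$ matrix with independent complex Gaussian entries of variance $1/n$. We can write $\Xi=U'|\Xi|$ with $U'$ Haar and independent of $|\Xi|$. By invariance, $\mathbb E|\Xi|=\theta I$ for some scalar $\theta$. Since $\mathbb E\tau|\Xi|^2=1$ and $\mathbb E\tau|\Xi|^4=2$, H\"older's inequality gives $\theta\ge2^{-1/2}$.

The Gaussian series $\mathcal L'(\Xi)$ has $\sigma^2\le1/n$. By Jensen's inequality and integration of (\ref{tropp}),
\[
\big(\mathbb E\|\mathcal L'(U')\|^{40}\big)^{1/40}\le\sqrt2\,\big(\mathbb E\|\mathcal L'(\Xi)\|^{40}\big)^{1/40}\le C\sqrt{\log(2d)/q}\le Cq^{-3/8}.
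\]
Summing over $i$ and applying Markov's inequality, we bound the probability in the statement by $Cq^{-5}$. $\diamond$

\medskip
The second lemma finds a large cube on which a minimum of affine functions is attained by a single one of them. Part (a) uses the quadratic regularization of Moreau.

\begin{lma}\label{select}
Let $\mathcal Q\subset\mathbb R^d$ be an open cube with integer centre $x^0$ and side $s$. Let $(f_i)$ be a finite family of affine functions. In each of the two cases below, $\mathcal Q$ contains a closed cube with integer centre and half-side $w$ on which one of the $f_i$ equals $\min_if_i$, provided $w\ge1$.
\begin{enumerate}
\item[(a)] The gradients have integer entries, bounded by $h\ge1$ in absolute value, and $w=\lfloor s/(8h)\rfloor$.
\item[(b)] We have $d=2$, at most $p$ of the functions attain the minimum somewhere in $\mathcal Q$, and $w=\lfloor s/(6p)\rfloor-1$.
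\end{enumerate}
\end{lma}

\noindent\textbf{Proof of Lemma \ref{select}.} (a) Let $v_i$ be the gradient of $f_i$. Choose $j$ that minimizes $f_j(x^0)-w|v_j|^2$, and put $x^*=x^0-2wv_j$. For every $i$,
\[
f_i(x^*)-f_j(x^*)\ge w\big(|v_i|^2-|v_j|^2\big)-2w(v_i-v_j)\cdot v_j=w|v_i-v_j|^2 .
\]
The entries of $v_i-v_j$ are integers, so the right side is at least $w\|v_i-v_j\|_1$. Hence $f_i\ge f_j$ on the cube $\|x-x^*\|_\infty\le w$. This cube lies in $\mathcal Q$, because $(2h+1)w<s/2$.

(b) The set on which a given $f_i$ is minimal is convex. One of these sets has area at least $s^2/p$, and its perimeter is at most $4s$. The inradius of a planar convex set is at least its area divided by its perimeter. So this set contains a disc of radius $s/(4p)$, which contains the required square. $\diamond$

\begin{thebibliography}{99}

\bibitem{} Arad, I., Kitaev, A., Landau, Z. and Vazirani, U. (2013). An area law and sub-exponential algorithm for 1D systems. arXiv:1301.1162.

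\bibitem{} Bertini, B., Kos, P. and Prosen, T. (2019). Exact correlation functions for dual-unitary lattice models in $1+1$ dimensions. \textit{Phys. Rev. Lett.} \textbf{123}, 210601.

\bibitem{} Brand\~ao, F. G. S. L. and Horodecki, M. (2015). Exponential decay of correlations implies area law. \textit{Comm. Math. Phys.} \textbf{333}, 761--798.

\bibitem{} Cho, J. (2018). Realistic area-law bound on entanglement from exponentially decaying correlations. \textit{Phys. Rev. X} \textbf{8}, 031009.

\bibitem{} Hastings, M. B. (2007). Entropy and entanglement in quantum ground states. \textit{Phys. Rev. B} \textbf{76}, 035114.

\bibitem{} Hastings, M. B. (2016). Random MERA states and the tightness of the Brandao--Horodecki entropy bound. \textit{Quantum Inf. Comput.} \textbf{16}. arXiv:1505.06468.

\bibitem{} Hayden, P., Nezami, S., Qi, X.-L., Thomas, N., Walter, M. and Yang, Z. (2016). Holographic duality from random tensor networks. \textit{J. High Energy Phys.} \textbf{11}, 009.

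\bibitem{} Marcus, M. B. and Pisier, G. (1981). \textit{Random Fourier Series with Applications to Harmonic Analysis}. Princeton University Press.

\bibitem{} Merlev\`ede, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. \textit{Probab. Theory Related Fields} \textbf{151}, 435--474.

\bibitem{} Pastawski, F., Yoshida, B., Harlow, D. and Preskill, J. (2015). Holographic quantum error-correcting codes: toy models for the bulk/boundary correspondence. \textit{J. High Energy Phys.} \textbf{06}, 149.

\bibitem{} Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \textit{Found. Comput. Math.} \textbf{12}, 389--434.

\end{thebibliography}

\end{document}
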